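\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathcal{A}}
\def\HH{\mathcal{H}}
\def\F{\mathcal{F}}
\def\L{\mathcal{L}}
\def\LL{\mathbb{L}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Fp{\mathbb{F}_p}
\def\n{\mathfrak{n}}
\def\uk{\underline{k}}
\def\Comp{\mathsf{C}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lat}{Lat}
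\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Perf}{Perf}

\title{Formality of Geometric Quiver Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when Lusztig's monoidal category of sheaves on the representations of a Dynkin quiver is formal over a field of positive characteristic. It is formal exactly when the characteristic is good for the root system. As an application, in good characteristic and for every dimension vector, the equivariant derived category of the space of representations is the perfect derived category of the quiver Hecke algebra, compatibly with induction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $Q$ be a quiver of finite ADE type and let $k$ be a field. We study the dg algebras
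\[
\A(\nu)=\REnd(f_*\uk_{Y_\nu}),
\]
where $f\colon Y_\nu\to E_\nu$ is Lusztig's proper map to the space of representations of dimension vector $\nu$, and endomorphisms are taken in the equivariant derived category. The cohomology of $\A(\nu)$ is the quiver Hecke algebra $R(\nu)$ \cite{VV,Ro,Ma}. Convolution of sheaves assembles the $\A(\nu)$ into a monoidal dg category $\A$. We ask whether $\A$ is formal, that is, whether the quiver Hecke algebras remember all of the sheaf theory.

In characteristic zero each $\A(\nu)$ is formal by purity \cite{We,Mc2}, and there is a motivic counterpart in \cite{ES}. Our starting point is McNamara's paper \cite{Mc1}. It shows over every field that $R(\nu)$ is polynomial quasihereditary and that $f$ is even, and it leaves formality in positive characteristic open. Without formality, one cannot pass between arbitrary modules and sheaves.

Weight arguments in characteristic $p$, as in \cite{RSW}, see weights only modulo $p-1$. They need $p$ to be large compared with $\nu$, so they cannot treat a whole quiver at any one prime. For flag varieties, Achar and Riche \cite{AR} removed such a bound by means of tilting perverse sheaves. We use the monoidal structure instead.

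Recall that the bad primes are $2$ in type $D$, are $2,3$ in types $E_6,E_7$, and are $2,3,5$ in type $E_8$. All other primes are good. Our two main results, Theorems \ref{thm:good} and \ref{thm:bad}, combine as follows.

\begin{maintheorem}
Let $Q$ be a Dynkin quiver and $k$ a field of characteristic $p>0$. The monoidal dg category $\A$ is formal if and only if $p$ is good for $Q$. When $p$ is good, $\A$ is already formal over $\Z_p$, and every $\A(\nu)$ is formal.
\end{maintheorem}

This answers McNamara's question for all $p$ in type $A$, for odd $p$ in type $D$, and for $p\geq 7$ in every type. At a bad prime, we show that the $\A(\nu)$ cannot be made formal compatibly with convolution. We do not decide whether an individual $\A(\nu)$ can fail to be formal there.

The obstructions to formality lie in a complex whose first approximation turns out to be the Hochschild homology of the algebras $R(\nu)$. In the degrees we need, this is an integral enveloping algebra of $\n[x,dx]$, where $\n$ is the nilradical attached to $Q$. The differential is the bracket with a regular nilpotent element $e$. Over $\Z_p$ the obstructions are torsion, and Springer's theorem on $\ad e$ leaves no room for torsion when $p$ is good. When $p$ is bad we detect the first obstruction through the Galois action on $\pi_1(\C^\times)$.

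Several ingredients are adapted from earlier work. Filtered models are due to Halperin and Stasheff \cite{HS}, and the use of a grading automorphism goes back to Sullivan; see \cite{DH}. Deformation complexes of monoidal dg categories appear in \cite{PS,PT}. The link between zeroth Hochschild homology and current algebras is from \cite{BHLW,SVV}. Bad primes are known to govern the analogous questions for zigzag and preprojective algebras \cite{EL,Ka,LW}, and this suggested the shape of our theorem.

We finish by applying the theorem to modules over quiver Hecke algebras.

\section{Towers of algebras}\label{sec:towers}

This section contains the obstruction theory that we need. Let $\Lambda$ be a principal ideal domain and $I$ a finite set. Put $K_n=\Lambda^{I^n}$, so that $K_m\otimes K_n=K_{m+n}$. Let $\Comp(n)$ be the set of compositions of $n$, with $c\leq c'$ if $c$ refines $c'$. Concatenation makes $\Comp=\bigsqcup_{n\geq0}\Comp(n)$ a monoidal category.

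\begin{definition}
A \emph{tower} is a sequence of dg algebras $A_n\supset K_n$ $(n\geq1)$, free over $\Lambda$, with associative algebra maps $A_m\otimes A_n\to A_{m+n}$ extending those of $K$. A \emph{homotopy tower} is a monoidal functor from $\Comp$ to the $\infty$-category of associative algebras in the derived category of $\Lambda$, together with a morphism from $K$. It is \emph{formal} if it is equivalent to its cohomology.
\end{definition}

A tower is a strict monoidal dg category whose objects are the words in $I$. We call $n$ the \emph{height}. A tower defines a homotopy tower by $(n_1,\ldots,n_r)=c\mapsto A_c=A_{n_1}\otimes\cdots\otimes A_{n_r}$.

\subsection*{Free towers}
Let $V_n$ be graded $K_n$-bimodules that are free over $\Lambda$. The free tower $F$ on $V$ has a basis of planar diagrams. A diagram is a stack of \emph{boxes}, each a basis element of some $V_m$ occupying $m$ adjacent strands. Boxes on disjoint strands slide past each other with the Koszul sign. We call $(F,d)$ \emph{quasi-free} if the boxes have an additional degree $s\in\N$, additive on diagrams, which $d$ strictly lowers. Let $F_n^<\subset F_n$ be spanned by the diagrams with no box of width $n$.

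A \emph{row} is a diagram whose boxes all lie side by side. The widths of the boxes and free strands of a row $\mathbf r$ form a composition $c(\mathbf r)$, and $\mathbf r\in F_c$ if and only if $c(\mathbf r)\leq c$. For $n\geq2$, we have $c(\mathbf r)=(n)$ only when $\mathbf r$ is a single box of width $n$.

\begin{lemma}\label{lem:koszul}
Suppose $d=0$. Let $S$ be $F_c$ or $F_n^<$, and let $W$ be the span of the rows in $S$. The Koszul complex $S\otimes_KW\otimes_KS$, with a row of $t$ boxes in homological degree $t$, is a projective bimodule resolution of $S$.
\end{lemma}

\begin{proof}
The complex is graded by the number of boxes, so we may check exactness after applying $-\otimes_SK$. It then splits as a sum over diagrams. The summand of a diagram is the augmented chain complex of the simplex whose vertices are the boxes that can be slid to one end. This is exact unless there are no boxes.
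\end{proof}

The next lemma lets us work with strict models of homotopy towers.

\begin{lemma}\label{lem:cells}
Let $F\subset F'$ be quasi-free towers, where $F'$ is obtained by adjoining boxes $v$ with $dv\in F$. Let $\rho\colon F\to\A$ be a morphism of homotopy towers. The space of extensions of $\rho$ to $F'$ is the product of the spaces of null-homotopies of the cycles $\rho(dv)$.
\end{lemma}

\begin{proof}
Let $\Comp_{\leq n}\subset\Comp$ consist of the compositions with all parts at most $n$, and let $\partial_n=\Comp(n)\setminus\{(n)\}$. A simplex in the nerve of $\Comp$ factors uniquely according to the parts of its last vertex. So the simplicial monoid $N\Comp_{\leq n}$ is obtained from $N\Comp_{\leq n-1}$ by freely attaching $N\Comp(n)$ along $N\partial_n$. Simplicial monoids model monoidal $\infty$-categories \cite[\S4.1.8]{HA}, and this is a homotopy pushout. Hence extending a morphism $A\to\A$ from heights less than $n$ to height $n$ means giving a morphism $A_n\to\A_n$ of algebras under
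\[
\Lat_nA=\operatorname*{hocolim}_{c\in\partial_n}A_c .
\]
The colimit is formed in algebras under $K_n$.

We claim that $\Lat_nF\to F_n^<$ is an equivalence. Filtering by $s$, we may assume $d=0$. All the algebras are then connected and graded by the number of boxes. On such algebras the bar construction $S\mapsto K\otimes^L_SK$ preserves colimits and detects equivalences. By Lemma \ref{lem:koszul} it gives the span of the rows. A row $\mathbf r$ contributes to the colimit the chains on the poset $\{c\in\partial_n: c\geq c(\mathbf r)\}$. For $n\geq 2$ this poset has a least element if $\mathbf r\in F_n^<$, and is empty otherwise. The case $n=1$ is trivial, so the claim holds.

Thus $F_n$ is obtained from $\Lat_nF$ by attaching a cell for each box of width $n$. For $F'$ we attach the same cells and then those of the new boxes. The lemma follows by induction on $n$.
\end{proof}

\subsection*{Perturbations}
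Fix a tower $H$ with zero differential, concentrated in even degrees. By killing cycles we obtain a quasi-free resolution $\varepsilon\colon(F,d_0)\to H$. It is bigraded by $s$ and an even \emph{internal degree} $j$, its cohomological degree is $j-s$, and $d_0$ lowers $s$ by one and preserves $j$. Write $F_{[t]}$ and $F_{[\leq t]}$ for the parts with $s=t$ and $s\leq t$.

An operator has \emph{weight} $w$ if it lowers $j$ by $2w$. A \emph{perturbation} is a differential $d=d_0+d_1+\cdots$ on the tower $F$, where $d_w$ has weight $w$. Its cohomology is $H$. An isomorphism between perturbations is \emph{unipotent} if it has the form $1+g_1+g_2+\cdots$ with $g_w$ of weight $w$. These sums are finite on each element.

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item If a homotopy tower $\A$ has cohomology $H$, there are a perturbation $d$ and an equivalence $\rho\colon(F,d)\to\A$ inducing the identity of $H$.
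\item A morphism of homotopy towers $\psi\colon(F,d)\to(F,d')$ inducing the identity of $H$ is homotopic to a unipotent isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\langle s\rangle$ be generated by the boxes of degree at most $s$. Suppose that a perturbation $d$ is defined on $F\langle s\rangle$ and that $z\in F_{[\leq t]}$ is a cycle, with $0\leq t<s$. Removing leading terms one at a time gives
\begin{equation}\label{eq:reduce}
z=du+z_0,\qquad u\in F_{[\leq t+1]},\quad z_0\in F_{[0]}.
\end{equation}
If $\varepsilon(z_0)=0$ we may take $z_0=0$.

For (1), choose $\rho$ on $F\langle0\rangle$ inducing $\varepsilon$. Suppose $d$ and $\rho$ are defined on $F\langle s\rangle$, and let $v$ be a box of degree $s+1$. The element $d(d_0v)\in F_{[\leq s-3]}$ is a boundary, so its image under $\rho$ is exact. By \eqref{eq:reduce} it equals $du$ with $u\in F_{[\leq s-2]}$. Choose $u_0\in F_{[0]}$ so that $\varepsilon(u_0)$ is the class of $\rho(d_0v-u)$. We can take $u_0=0$ if $s$ is zero or odd. Put $dv=d_0v-u-u_0$, and extend $\rho$ by Lemma \ref{lem:cells}.

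For (2), suppose that a unipotent $g$ is defined on $F\langle s-1\rangle$, together with a homotopy to $\psi$. Let $v$ be a box of degree $s$. Then $g(dv)-d'v\in F_{[\leq s-3]}$ is exact, so it equals $d'u$ with $u\in F_{[\leq s-2]}$. Hence $v\mapsto v+u$ extends $g$. By Lemma \ref{lem:cells}, this extension differs from $\psi$ by a class in $H$, which is zero if $s$ is zero or odd. Adding a representative in $F_{[0]}$ to $g(v)$ allows the homotopy to be extended.
\end{proof}

Let $\Der(F)$ be the complex of $K$-linear derivations of the tower $F$, with differential $[d_0,-]$. It is graded by weight. We write $d=d_0+d_w+\cdots$ to mean that $d_i=0$ for $0<i<w$. In that case $d_w$ is a cocycle of degree one.

\begin{lemma}\label{lem:obstruction}
Let $d=d_0+d_w+\cdots$.
\begin{enumerate}
\item If $d_w$ is a coboundary, it can be removed by a unipotent isomorphism which is the identity in weights less than $w$.
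\item If $(F,d)$ is formal and $w!$ is invertible in $\Lambda$, then $d_w$ is a coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d_w=[d_0,\eta]$, conjugate by the automorphism sending each box $v$ to $v+\eta(v)$. This gives (1).

For (2), Lemma \ref{lem:model} gives a unipotent $g$ with $d=gd_0g^{-1}$. Work modulo weights greater than $w$. Then $\eta=\log g$ is defined and is a derivation, and
\[
d-d_0=\frac{e^{\ad\eta}-1}{\ad\eta}\bigl([\eta,d_0]\bigr).
\]
The operator on the right is unipotent. So $[\eta,d_0]$ vanishes in weights less than $w$ and equals $d_w$ in weight $w$.
\end{proof}

For $q\in\Lambda^\times$, let $\gamma$ be the automorphism of $F$ which is $q^{j/2}$ in internal degree $j$.

\begin{lemma}\label{lem:normal}
Let $\A$ have cohomology $H$, and let $\varphi$ be an automorphism of $\A$ acting on $H^{2i}$ by $q^i$. Suppose that $1-q^i$ is invertible for $0<i<w$. Then $\A$ has a model with $d=d_0+d_w+\cdots$ on which $\varphi$ is represented by $\gamma\circ(1+\xi+\cdots)$. Here $\xi$ is a derivation of weight $w$, the dots have higher weight, and
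\begin{equation}\label{eq:bock}
[d_0,\xi]=(1-q^w)\,d_w.
\end{equation}
If $1-q^i$ is invertible for all $i>0$, then $\A$ is formal.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:model}(2) to $\gamma^{-1}\varphi\colon(F,d)\to(F,\gamma^{-1}d\gamma)$. It shows that $\varphi$ is represented by $\gamma g$ with $g$ unipotent. The first nonzero term $g_i$ is a derivation. If $i<w$, we remove it by conjugating with $v\mapsto v+(1-q^i)^{-1}g_i(v)$. Once $g=1+\xi+\cdots$, the equation $gd=(\gamma^{-1}d\gamma)g$ gives $(1-q^i)d_i=0$ for $0<i<w$, and gives \eqref{eq:bock} in weight $w$. For the last statement, continue indefinitely.
\end{proof}

We call the data in Lemma \ref{lem:normal} a \emph{normal form}.

\begin{remark}\label{rem:local}
In our towers, morphisms exist only between words that are permutations of each other. The choices made above for a box then involve only boxes with colours among its own. So for $I'\subset I$, any normal form for the tower of words in $I'$ extends to a normal form for the whole tower.
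\end{remark}

\subsection*{The deformation complex}
For a tower $A$, let $B_n$ be the bar resolution of the bimodule $A_n$, relative to $K_n$. Shuffle products give associative maps $B_m\otimes B_n\to B_{m+n}$. Let $M_n$ be $A_n$-bimodules with associative products $M_m\otimes M_n\to M_{m+n}$ that are bilinear over $A_m\otimes A_n$. Define
\[
D_n(A,M)=\prod_{c=(n_1,\ldots,n_r)}\Hom_{A_c^e}\bigl(B_{n_1}[1]\otimes\cdots\otimes B_{n_r}[1],M_n\bigr)=\Hom_{A_n^e}(\LL_n,M_n).
\]
Here $A^e=A\otimes A^{\mathrm{op}}$, and $\LL_n=\LL_n(A)$ is the sum of the induced bimodules. The differential comes from those of the $B_i$ and from the products of adjacent factors, as in a bar construction. Multiplying values makes $D=\prod_{n\geq1}D_n$ a dg algebra.

If $A\to M$ is a map of towers, the augmentations $B_n\to M_n$ are multiplicative. They therefore form a Maurer--Cartan element $\Theta=\sum\Theta_n$. Let $D^\Theta$ be $D$ with $[\Theta,-]$ added to its differential. It is a dg algebra filtered by height, and its associated graded is $D$.

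For $D(H,H)$, the \emph{Hochschild degree} is $r$ plus the total bar length. In weight $w$ the degree is the Hochschild degree minus $2w$. Taking the component $r=1$ gives a chain map from $D^\Theta(H,H)$ to the shifted Hochschild complex of each $H_n$. This map kills products.

\begin{lemma}\label{lem:der}
Suppose that $H_1$ lies in nonnegative degrees. In each weight $w\geq1$, the complexes $\Der(F)[-2]$ and $D^\Theta(H,H)$ are quasi-isomorphic, compatibly with change of coefficients.
\end{lemma}

\begin{proof}
Consider the maps
\[
\Der(F)[-2]\to\Der(F,H)[-2]\to D^\Theta(F,H)\leftarrow D^\Theta(H,H).
\]
The middle map regards a derivation as a cochain with $r=1$ and bar length one. The Leibniz rules for the two products say that it is a chain map. The outer maps are quasi-isomorphisms because $\varepsilon$ is.

Filter the middle map by height. In height $n$ it is dual to the map $\LL_n(F)\to F_n\otimes_KV_n\otimes_KF_n[2]$ given by the universal derivation that vanishes on $F_n^<$. To study this map, filter by $s$ and so assume $d_0=0$. The resolutions of Lemma \ref{lem:koszul} embed in the bar resolutions by shuffles, compatibly with products. So $\LL_n(F)$ is quasi-isomorphic to a complex with one generator for each pair $(\mathbf r,c)$ with $c\geq c(\mathbf r)$. Filter this complex by the number of boxes in $\mathbf r$. For fixed $\mathbf r$ the compositions $c$ form a cube, whose complex is exact unless $c(\mathbf r)=(n)$. What remains is $V_n$, together with the empty row when $n=1$. The empty row contributes a subspace of $H_1$, which is zero in positive weight.
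\end{proof}

\section{Geometric setup}\label{sec:geometry}

Let $Q$ be a quiver with vertex set $I$, whose underlying graph has no loops or multiple edges. Our theorems concern Dynkin quivers, but we will need a cycle in \S\ref{sec:bad}. Fix a prime $p$.

Let $X=\bigsqcup_\nu[E_\nu/G_\nu]$ be the moduli stack of complex representations of $Q$. The stack of short exact sequences has a map $a$ to $X\times X$ recording the ends, and a proper map $b$ to $X$ recording the middle. Convolution is
\[
\F*\F'=b_*a^*(\F\boxtimes\F'),
\]
with no shift. The Waldhausen construction makes $X$ an algebra in correspondences \cite{DK,GR}. So the six operations \cite{LZ} make the \'etale $\Z_p$-sheaves on $X$ a monoidal $\infty$-category under $*$.

Let $\L$ be the constant sheaf on the locus of one-dimensional representations. Then $\L^{*n}=\bigoplus_{|\nu|=n}f_*\underline{\Z_p}$, where $Y_\nu$ parametrises representations with a full flag of subrepresentations. Taking endomorphisms of a marked object is a lax monoidal functor \cite[\S4.8.5]{HA}. Hence
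\[
\A_n=\REnd(\L^{*n})=\prod_{|\nu|=n}\A(\nu)
\]
is a homotopy tower over $\Z_p$. This is the precise meaning of the monoidal dg category $\A$. For a field $k$ of characteristic $p$, the tower $\A\otimes k$ is the one defined by sheaves of $k$-vector spaces in the classical topology, by the comparison theorem.

By \cite[\S2]{Ma}, the cohomology of $\A_n$ is $R_n=\prod_{|\nu|=n}R(\nu)$, and it lies in even degrees. This grading differs from the usual one by shifts on the idempotents. We use the following facts from \cite{KL,Ma}.

The algebra $R_n$ acts faithfully on $P=H^\bullet(\L^{*n})=K_n[x_1,\ldots,x_n]$, where each $x_i$ has degree two. It is generated by $P$ and $\tau_1,\ldots,\tau_{n-1}$. If the letters in positions $i$ and $i+1$ agree, $\tau_i$ acts by a Demazure operator. Otherwise it acts by the transposition, followed by multiplication by $\pm1$ or $\pm(x_i-x_{i+1})$. The products $\tau_\sigma$ for $\sigma\in S_n$ form a basis over $P$ on either side, and filter $R_n$ by length. The ring $Z=P^{S_n}$ is central, and is a product of polynomial rings in $n$ variables.

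Since $a$ has acyclic fibres, convolution induces the tensor product of operators on $P$. So the cohomology of $\A$ is the usual tower $R=(R_n)$ of quiver Hecke algebras.

Fix an integer $q>1$ that is a primitive root modulo $p^2$. Choose a field automorphism of $\C$ acting on $H^2(B\mathbb G_m;\Z_p)$ by $q$. All of our stacks and maps are defined over $\Q$, so it induces an automorphism $\varphi$ of the homotopy tower $\A$. It acts on $P$ by $q^i$ in degree $2i$. Since the action of $R_n$ on $P$ is faithful, the same is true on $R_n$.

\section{The deformation complex of the quiver Hecke algebras}\label{sec:complex}

From now on $D=D(R,R)$, with coefficients in $\Z_p$, $\Q_p$ or $\Fp$. Let
\[
\HH=\bigoplus_{n\geq 0}HH_\bullet(R_n),
\]
with the product induced by $R_m\otimes R_n\to R_{m+n}$ and with a unit in height zero. Write $\HH^{m,l}$ for the part of $HH_l$ of internal degree $2(m+l)$, and $\HH^m=\bigoplus_l\HH^{m,l}$. Both $D$ and $\HH$ are graded by dimension vectors. Results below that are stated for Dynkin quivers hold for any $Q$ in the dimension vectors whose support is a union of Dynkin quivers.

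\begin{proposition}\label{prop:duality}
\begin{enumerate}
\item For any $Q$, the cohomology of $D_n$ vanishes in Hochschild degrees less than $n$.
\item For Dynkin $Q$, the algebra $\bigoplus_nH^\bullet(D_n)$ is isomorphic to the part of $\HH$ of positive height. A class in $\HH^{m,l}$ of height $n$ has degree $2m+l$ and weight $n-m-l$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $A=R_n$, and index compositions by sets $J$ of simple reflections, so that $A_\emptyset=P$. In this proof, degrees are Hochschild degrees unless we say otherwise. Since $A$ is free over $A_J$, the complex $\LL_n$ is quasi-isomorphic to a complex with terms $A\otimes_{A_J}A$ in degree $|J|-n$.

Filter the right-hand factor by length. As a complex of left modules, the associated graded is a sum over $\sigma\in S_n$. The summand of $\sigma$ has a copy of $A$ for each $J$ disjoint from the left descent set of $\sigma$. It is split exact unless $\sigma$ is the longest element $\sigma_0$. So as a complex of left modules,
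\begin{equation}\label{eq:cube}
(A\otimes_{A_J}A)_J\simeq A[n].
\end{equation}
This proves (1).

For (2), consider $E_n=\Hom_{A^e}(\LL_n,A\otimes A)$, a complex of bimodules for the inner action. The complex $E_1$ has cohomology $R_1$ in degree two. Let $u$ be a cocycle representing its standard generator, which corresponds to $\partial/\partial x$. We claim that the cohomology of $E_n$ is the bimodule $A$ in degree $2n$, generated by the central element $u^n$.

Let $A^\vee=\Hom_Z(A,Z)$. The coefficient of $\tau_{\sigma_0}$ defines a unitriangular pairing $A\times A\to P$, and $P$ is a Frobenius extension of $Z$. Hence $A^\vee\cong A$ as a left module. The Koszul resolution of $Z$ gives
\[
\RHom_{Z\otimes Z}(Z,A\otimes A)\cong (A\otimes_ZA)[-n]=\Hom_Z(A^\vee,A)[-n].
\]
By change of rings, naturally in $J$,
\[
\RHom_{A_J^e}(A_J,A\otimes A)\cong\Hom_{A_J}(A^\vee,A)[-n]=\Hom_A(A\otimes_{A_J}A^\vee,A)[-n].
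\]
Write $T_J$ for this module. By \eqref{eq:cube}, $E_n$ has cohomology only in degree $2n$. That cohomology is the cokernel of $\bigoplus_{|J|=1}T_J\to T_\emptyset$, and is free of rank one as a right $A$-module.

The Koszul resolution of $P$ identifies $T_\emptyset$ with $A\otimes_PA$, with $u^n$ corresponding to $1\otimes1$. We show that the multiplication $A\otimes_PA\to A$ kills each $T_J$ with $|J|=1$. By the K\"unneth formula we may assume $n=2$. As $A$ is free over $Z$, we may invert $(x_1-x_2)^2$. Then $A=P\rtimes\langle\sigma_0\rangle$, and $\sigma_0$ acts freely on $\operatorname{Spec}P$. Since $\sigma_0$ negates $\partial_{x_1}\wedge\partial_{x_2}$, it acts on $T_\emptyset$ by $g\otimes h\mapsto-g\sigma_0\otimes\sigma_0h$. The image of $T_J$ consists of invariants. By Galois descent these are sums of elements $g\otimes h-g\sigma_0\otimes\sigma_0h$, which multiplication kills.

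So multiplication induces a bimodule surjection $H^{2n}(E_n)\to A$. It is bijective because the source is free of rank one and $A$ is Noetherian. This proves the claim. It also identifies the product $E_m\otimes E_n\to E_{m+n}$, in the derived category of bimodules, with the inclusion $R_m\otimes R_n\to R_{m+n}$.

Over a field, quiver Hecke algebras of finite type have finite global dimension \cite{BKM}. This applies to $A_J^e$, which is Morita equivalent to a product of such algebras, and extends to $\Z_p$ by the graded Nakayama lemma. So $\LL_n$ is perfect, and evaluation is a quasi-isomorphism $E_n\otimes^L_{A^e}A\to D_n$. Evaluation is multiplicative, which gives the isomorphism in (2). The degrees follow because $u$ has Hochschild degree $2$ and internal degree $-2$.
\end{proof}

Let $\n=\bigoplus_{h\geq1}\n_h$ be the Chevalley form of the nilradical, graded by height. It has root vectors $e_\beta$ and generators $e_i$, and we put $e=\sum_ie_i$. Let $\Omega$ be the algebra of polynomial differential forms in $x$.

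\begin{proposition}\label{prop:pbw}
Let $Q$ be Dynkin. Over $\Z_p$, the algebra $\HH$ is free of finite rank in each height and bidegree, and vanishes for $m<0$. There is a homomorphism of Lie superalgebras $\n\otimes\Omega\to\HH$, extending the natural identification in height one. Fix a convex order on the roots. A basis of $\HH^0\oplus\HH^1$ is given by the ordered monomials
\[
\prod_\beta e_\beta^{(r_\beta)}(e_\beta\,dx)^{a_\beta}(e_\beta x)^{b_\beta}(e_\beta x\,dx)^{c_\beta},\qquad a_\beta\leq1,\quad\sum_\beta(b_\beta+c_\beta)\leq1 .
\]
\end{proposition}

\begin{proof}
Let $k$ be $\Fp$ or $\Q_p$. We recall the following from \cite[\S3]{BKM} and \cite[\S6]{Mc1}. The root module $\Delta(\beta)$ has endomorphism ring $k[x]$, and is the projective cover of its head $L(\beta)$ among modules with composition factors $L(\beta)$. The endomorphism ring of $\Delta(\beta)^{\circ r}$ is the nil-Hecke algebra, compatibly with concatenation. Its indecomposable summand $\Delta(\beta^r)$ has as endomorphism ring the symmetric polynomials $\Sym_r$. The ordered products of the $\Delta(\beta^{r_\beta})$ are the standard modules of a polynomial highest weight structure. Their endomorphism rings are $\bigotimes_\beta\Sym_{r_\beta}$, and their classes form the PBW basis.

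The standard modules therefore give a semiorthogonal decomposition of $\Perf R(\nu)$. By additivity of Hochschild homology \cite{Ke2}, multiplication gives an isomorphism
\begin{equation}\label{eq:additive}
\bigotimes_\beta\Bigl(\bigoplus_{r\geq0}\Omega^\bullet_{\Sym_r}\Bigr)\xrightarrow{\sim}\HH_k .
\end{equation}
The dimensions do not depend on $k$, so $\HH$ is free over $\Z_p$ and $\HH_k=\HH\otimes k$.

Each factor in \eqref{eq:additive} is a copy of the algebra $\HH$ for a single vertex. There, induction is Morita equivalent to restriction of scalars from $\Sym_r\otimes\Sym_{r'}$ to $\Sym_{r+r'}$. So the product is the trace of forms, which is the sum over shuffles. In particular it is supercommutative. Let $s_1,s_2$ be the first elementary symmetric polynomials. In the factor of $\beta$, the six monomials
\begin{gather*}
e_\beta^{(r)},\quad e_\beta^{(r-1)}(e_\beta dx),\quad e_\beta^{(r-1)}(e_\beta x),\quad e_\beta^{(r-1)}(e_\beta x\,dx),\\
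e_\beta^{(r-2)}(e_\beta dx)(e_\beta x),\quad e_\beta^{(r-2)}(e_\beta dx)(e_\beta x\,dx)
\end{gather*}
equal $1$, $ds_1$, $s_1$, $s_1ds_1-ds_2$, $ds_2$ and $-ds_1ds_2$. These form a basis for $m\leq1$. It remains to define these elements over $\Z_p$ and to compute their brackets.

The categorification theorem \cite{KL} and the Chern character give a ring homomorphism from the Kostant form $U_\Z(\n)$ to $\HH^{0,0}$. Over $k$, it sends $e_\beta^{(r)}$ to the class of $\Delta(\beta^r)$, for a suitable choice of signs. An integral linear form $z$ on the root lattice defines a central element $\sum_iz(\alpha_i)z_i$, again denoted $z$, where $z_i$ is the sum of the variables of colour $i$. It restricts to $z\otimes1+1\otimes z$ on $R_m\otimes R_n$. So multiplication by $z$ and by $dz$ are derivations of $\HH$.

Translating all the variables by $t$ makes $L(\beta)[t]/(t^2)$ a module on which $z$ acts as $z(\beta)t$. We can choose $z$ with $z(\beta)=1$. The extension is thus nonsplit, and is a quotient of $\Delta(\beta)$. Hence we can normalise $x\in\End\Delta(\beta)$ so that every $z$ acts as $z(\beta)x$. For $\omega\in\Omega$, define $e_\beta\omega=\omega(z)\cdot e_\beta\in\HH$, using any $z$ with $z(\beta)=1$. Over $k$, this is the form $\omega$ in the factor of $\beta$ in \eqref{eq:additive}. So our monomials form a basis modulo $p$, and hence over $\Z_p$.

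If $\beta\neq\beta'$, there are rational linear forms dual to $\beta$ and $\beta'$. Applying the corresponding derivations to $[e_\beta,e_{\beta'}]$ gives $[e_\beta\omega,e_{\beta'}\omega']=[e_\beta,e_{\beta'}]\omega\omega'$. The case $\beta=\beta'$ is the supercommutativity above.
\end{proof}

Filter $D^\Theta$ by height. We obtain a multiplicative spectral sequence with first page $\HH$, and with differentials $\delta_r$ that raise the height by $r$. By Proposition \ref{prop:duality},
\begin{equation}\label{eq:bidegree}
\delta_r \text{ changes } (m,l)\text{ to }(m+1-r,\ l+2r-1).
\end{equation}
Only finitely many heights contribute to a given degree and weight. The class of $\Theta_1$ is $1\in HH^0(R_1)$, which corresponds to $\pm e\,dx$. Up to sign, $\delta_1$ is therefore the derivation $[e\,dx,-]$. It sends $y\omega$ to $[e,y]\,dx\,\omega$.

By Proposition \ref{prop:pbw}, the PBW filtration of the rational enveloping algebra induces filtrations of $\HH^0$ and $\HH^1$. They are preserved by $\delta_1$, and
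\begin{equation}\label{eq:gr}
\gr\HH^0=\Gamma(\n)\otimes\textstyle\bigwedge(\n\,dx),
\end{equation}
where $\Gamma$ denotes divided powers. Multiplication gives an isomorphism of complexes
\begin{equation}\label{eq:tensor}
\HH^0\otimes\bigl(\n x\xrightarrow{\ \ad e\ }\n x\,dx\bigr)\xrightarrow{\sim}\HH^1,
\end{equation}
because it does so on the associated graded.

We say that a $\delta_1$-cocycle \emph{lifts} if it is the leading term of a cocycle in $D^\Theta$. A product of elements that lift also lifts.

\begin{lemma}\label{lem:lift}
Work over $\Fp$ or $\Q_p$.
\begin{enumerate}
\item Every $\delta_1$-cocycle in $\HH^0$ lifts.
\item The element $ex$ lifts. So does $yx$, if $y\in\n_h$ commutes with $e$ and $2h$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:bidegree}, since $\HH^m=0$ for $m<0$.

A derivation of the tower $R$ defines a cocycle in $D^\Theta$. Multiplication by half the degree has leading term $x\partial_x$, which is $ex$.

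Now consider the commutator with the operator $\sum_ix_i^2\partial_{x_i}$ on $P$. It sends $x_i$ to $x_i^2$. On each idempotent, it sends $\tau_i$ to $0$ or $\pm(x_i+x_{i+1})\tau_i$. It is therefore a derivation $\ell$ of the tower $R$. By naturality $\ell$ acts on the dg algebra $D^\Theta$ as a derivation, preserving the height. As $[x^2\partial_x,\partial_x]=-2x\partial_x$, we have $\ell(e_i)=-2e_ix$. The $e_i$ generate $\n$, so $\ell(y)=-2h\,yx$. Apply $\ell$ to a lift of $y$.
\end{proof}

\section{Good characteristic implies formality}\label{sec:good}

We use the following result of Springer \cite[Proposition 2.2 and Theorem 2.6]{Sp}; see also \cite[\S3.1]{Ri}. For $h\geq1$, the cokernel of $\ad e\colon\n_h\to\n_{h+1}$ over $\Z$ is finite, and only bad primes divide its order.

\begin{proposition}\label{prop:torsion}
Let $Q$ be Dynkin and $p$ good. For every $w\geq1$, the natural map $H^3(D^\Theta_{\Z_p})_w\to H^3(D^\Theta_{\Q_p})_w$ is injective.
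\end{proposition}

\begin{proof}
In degree two and weight $w$, the first page consists of $\HH^{1,0}$ in height $w+1$ and $\HH^{0,2}$ in height $w+2$. Write $E_2^{m,l}$ for the cohomology of $\delta_1$. By \eqref{eq:tensor}, over either field,
\begin{equation}\label{eq:e10}
E_2^{1,0}=E_2^{0,0}\otimes(\ker\ad e)\,x.
\end{equation}

Over $\Q_p$, Lemma \ref{lem:lift} and \eqref{eq:e10} show that all classes of degree two on the second page lift. None is hit by a higher differential, because the classes of degree one lie in $\HH^0$. So $\dim H^2(D^\Theta_{\Q_p})_w$ is the dimension of the second page in this degree and weight.

We now compare the second pages over the two fields. By Springer's theorem, the complex $\n\to\n\,dx$ over $\Z_p$ is a sum of copies of $\Z_p\to0$, of $0\to\Z_p$ and of $\Z_p\xrightarrow{1}\Z_p$. The divided power de Rham complex $\Gamma[y]\otimes\bigwedge[dy]$ has cohomology $\Z_p$. Hence the complex \eqref{eq:gr} has torsion-free cohomology. In characteristic zero, symmetrisation identifies $\HH^0$ with $\gr\HH^0$ as a complex. So in each degree and weight,
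\[
\dim H(\HH^0_{\Fp})\leq\dim H(\gr\HH^0_{\Fp})=\dim H(\gr\HH^0_{\Q_p})=\dim H(\HH^0_{\Q_p}).
\]
The kernel of $\ad e$ has the same graded dimension over both fields. Using \eqref{eq:e10}, we conclude that
\begin{equation}\label{eq:ineq}
\dim H^2(D^\Theta_{\Fp})_w\leq\dim H^2(D^\Theta_{\Q_p})_w .
\end{equation}

The complex $D^\Theta_{\Z_p}$ is torsion-free, and its reduction modulo $p$ is $D^\Theta_{\Fp}$. The spectral sequence shows that its cohomology is finitely generated in each degree and weight, and becomes that of $D^\Theta_{\Q_p}$ after inverting $p$. By the universal coefficient theorem, any torsion in $H^3(D^\Theta_{\Z_p})_w$ would contradict \eqref{eq:ineq}.
\end{proof}

\begin{theorem}\label{thm:good}
Let $Q$ be a Dynkin quiver and $p$ a good prime. Then the homotopy tower $\A$ is formal over $\Z_p$. Hence it is formal over every field of characteristic $p$, and so is each dg algebra $\A(\nu)$.
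\end{theorem}

\begin{proof}
Choose a model $(F,d)$ of $\A$ by Lemma \ref{lem:model}, and suppose that $d=d_0+d_w+\cdots$. Since $q$ is not a root of unity, $\A\otimes\Q_p$ is formal by Lemma \ref{lem:normal}. By Lemma \ref{lem:obstruction}(2), $d_w$ is a coboundary over $\Q_p$. By Lemma \ref{lem:der} and Proposition \ref{prop:torsion}, it is a coboundary over $\Z_p$. Lemma \ref{lem:obstruction}(1) removes it.

Repeat this for $w=1,2,\ldots$. An operator of large weight kills any given element, so the composite of the isomorphisms is defined. It identifies $(F,d)$ with $(F,d_0)$, which is equivalent to $R$.
\end{proof}

\section{The converse}\label{sec:bad}

We now show that the hypothesis on $p$ in Theorem \ref{thm:good} cannot be weakened.

\begin{theorem}\label{thm:bad}
Let $Q$ be a Dynkin quiver and $k$ a field whose characteristic $p$ is bad for $Q$. Then the homotopy tower $\A\otimes k$ is not formal.
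\end{theorem}

Put $w=p-1$. For any quiver, choose a normal form for $(\A,\varphi)$ over $\Z_p$, as in Lemma \ref{lem:normal}. The number $1-q^w$ is $p$ times a unit. By \eqref{eq:bock}, $\xi$ is a cocycle modulo $p$ and defines a class
\[
\bar\xi\in H^2(D^\Theta_{\Fp})_w .
\]
Its leading term is a $\delta_1$-cocycle in $\HH^{1,0}$ of height $p$. By \eqref{eq:tensor}, the augmentation of $\HH^0$ gives a chain map from $\HH^1$ to $\n x\to\n x\,dx$. This map sends the leading term to an element $y(Q)x$, where
\[
y(Q)\in\n_p\otimes\Fp,\qquad[e,y(Q)]=0 .
\]

We first show that $y$ is nonzero for a cycle. Let $Q^\circ$ be a cycle with $2p+2$ arrows, of which $p+1$ point in each direction. All the groups we use have degree at most three and weight at most $p-1$, so their Hochschild degree is at most $2p+1$. By Proposition \ref{prop:duality}(1), only heights at most $2p+1$ contribute. There the supports are unions of paths, so \S\ref{sec:complex} applies. The roots of height $h\leq p+1$ are the arcs with $h$ vertices. For $h\leq p$, the kernel of $\ad e$ on $\n_h$ is spanned by one element, which has a nonzero coefficient on every arc.

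\begin{lemma}\label{lem:cycle}
For every choice of normal form, $y(Q^\circ)\neq0$.
\end{lemma}

\begin{proof}
We work over $\Fp$, and suppose that $y(Q^\circ)=0$.

\emph{Step 1: the class $\bar\xi$ is a sum of products.} By \eqref{eq:e10}, its leading term is a sum of products $u\cdot yx$. Here $u\in\HH^{0,0}$ is a cocycle and $y\in\n_h$ commutes with $e$. By our supposition, $u$ has positive height and $h<p$. Both factors lift by Lemma \ref{lem:lift}; note that if $p=2$, then $y$ is a multiple of $e$.

Subtracting the products of lifts leaves a class whose leading term lies in $E_2^{0,2}$ and has weight $p-1$. In this weight, only divided powers of order less than $p$ occur. So the relevant cohomology of \eqref{eq:gr} is spanned by products of elements of $\ker\ad e$ with two elements of $\n\,dx$. All these factors are cocycles in $\HH^0$, and they lift. Induction on the PBW filtration shows that the remaining class is also a sum of products.

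It follows that the image of $\bar\xi$ in $HH^{2p-1}(R(\nu))$ is zero for every $\nu$.

\emph{Step 2: a consequence for $\varphi$.} Take $\nu=\one=(1,\ldots,1)$. Choose a contraction of the corresponding component of $(F,d_0)$ onto $R(\one)$ that preserves the internal degree. Transfer $d$ and $\gamma(1+\xi+\cdots)$ along it. This gives a minimal $A_\infty$-model of $\A(\one)$ and an $A_\infty$-automorphism $(\varphi_1,\varphi_2,\ldots)$ representing $\varphi$.

The component $\varphi_t$ has weight $(t-1)/2$. As $q^{p-1}=1$ in $\Fp$, the automorphism $\gamma$ commutes with $d$ up to weight $p-1$. Hence $\varphi_1=\gamma$, and $\varphi_t=0$ for $1<t<2p-1$. Moreover $\gamma^{-1}\varphi_{2p-1}$ is a Hochschild cocycle representing the image of $\bar\xi$. By Step 1 it is a coboundary, so after a homotopy
\begin{equation}\label{eq:phi}
\varphi_t=0\qquad\text{for }1<t<2p .
\end{equation}

\emph{Step 3: perverse sheaves.} The space $E_\one$ has one coordinate for each arrow, and $G_\one$ is a torus. Let $U$ be a coordinate subspace of codimension at most $p$. Reversing the arrows that vanish on $U$ gives an acyclic orientation. So some word contributes exactly the constant sheaf on $U$ to $f_*\underline{\mathbb F}_p$. Let $S_U$ be its perverse shift, and let $\mathcal P$ be the Serre category of equivariant perverse sheaves generated by these $S_U$.

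The category $\mathcal P$ consists of the twisted complexes on the $S_U$. So it is the category of nilpotent modules over a quotient $B$ of the completed path algebra on the duals of the spaces $\Ext^1(S_U,S_{U'})$; see \cite[\S7]{Ke1}. The action of $\varphi$ on $B$ is the substitution dual to the maps $\varphi_t$ on $\Ext^1$. By \eqref{eq:phi}, it multiplies each arrow by a power of $q$ and adds paths of length at least $2p$. Therefore
\begin{equation}\label{eq:trivial}
\varphi^{p-1}\text{ acts trivially on }\rad^2B/\rad^{2p+1}B .
\end{equation}

We can also describe $B$ directly. Perverse sheaves for the coordinate stratification are representations of a doubled hypercube quiver, in which moves in different directions commute \cite{GGM}. The monodromy around a coordinate hyperplane is $1$ plus the corresponding loop of length two. Equivariance says that these monodromies are all equal to $T$ or $T^{-1}$, according to the direction of the arrow of $Q^\circ$. Here $T$ generates the fundamental group of the open stratum $\C^\times\times B\C^\times$. Passing to $\mathcal P$ kills the vertices of codimension greater than $p$.

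Let $\iota\in B$ be the idempotent of the open stratum. A loop at $\iota$ of length $2i$ is a unit times $(T-1)^i$. Hence
\[
\iota B\iota=\Fp[T]/(T-1)^{p+1},\qquad T-1\in\rad^2B,\qquad\iota(\rad^{2p+1}B)\iota=0 .
\]
The field automorphism acts on $\pi_1(\mathbb G_m)$ by the cyclotomic character, so $\varphi(T)=T^{q^{\pm1}}$. We have $q^{\pm(p-1)}\equiv1+cp\pmod{p^2}$ with $c$ prime to $p$. So
\[
\varphi^{p-1}(T)=T+c\,(T-1)^p\neq T,
\]
which contradicts \eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bad}]
Formality passes to full subquivers. So we may assume that $Q$ has type $D_4$, $E_6$ or $E_8$, with $p=2$, $3$ or $5$ respectively.

In these cases $\ad e\colon\n_p\to\n_{p+1}$ is injective with cokernel $\Z/p$. This is in \cite{Sp}, and can be checked as follows. The root vectors in which the trivalent vertex $0$ occurs once can be identified with the monomials in $a,b,c$, modulo $(a^2,b^2,c^2)$, $(a^3,b^3,c^2)$ or $(a^5,b^3,c^2)$. On them $\ad e$ acts as $a+b+c+\ad e_0$. The only other root vectors of height $p$ or $p+1$ occur in $E_8$. They are $[e_0,abc]$ and the two summands $[e_0,a^2bc]$, $[e_0,ab^2c]$ of its image. We get square matrices of size $3$, $5$ and $7$. Elimination leaves a single generator of the cokernel, namely $ab$, $abc$ or $a^3bc$, with the single relation that $p$ times it is zero.

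Choose a full subquiver $Q'\subset Q$ of type $A_p$. It is also a full subquiver of a suitable cycle $Q^\circ$. By Remark \ref{rem:local}, we can choose normal forms for $Q$ and $Q^\circ$ that agree on $Q'$. Then $y(Q)$ and $y(Q^\circ)$ have the same coefficient on the highest root of $Q'$. By Lemma \ref{lem:cycle} and the description of $\ker\ad e$ for the cycle, this coefficient is nonzero. So $y(Q)\neq0$.

Suppose that $\A\otimes k$ is formal. As $w!$ is invertible in $k$, Lemma \ref{lem:obstruction}(2) shows that $d_w$ is a coboundary over $k$. By Lemma \ref{lem:der} and the spectral sequence, the group containing its class commutes with field extension. So $d_w$ is a coboundary over $\Fp$. By \eqref{eq:bock}, its class is a unit times the Bockstein of $\bar\xi$. Hence $\bar\xi$ comes from a class with coefficients in $\Z/p^2$.

Since $\HH$ is free, the spectral sequence over $\Z/p^2$ has first page $\HH/p^2$. Taking the leading term of this class and projecting as before, we find $\tilde y\in\n_p/p^2$ with $[e,\tilde y]=0$ and $\tilde y\equiv y(Q)\pmod p$. The elementary divisors of $\ad e$ on $\n_p$ are $1,\ldots,1,p$. So $\tilde y$ is divisible by $p$, a contradiction.
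\end{proof}

\section{Application to modules over quiver Hecke algebras}

Let $Q$ be a Dynkin quiver and let $k$ be a field of good characteristic $p$. Write $\L_\nu=f_*\uk_{Y_\nu}$. Let $\Perf R(\nu)$ be the category of perfect dg modules over $R(\nu)$, regarded as a dg algebra with zero differential.

\begin{corollary}\label{cor:equiv}
There are equivalences $D^b_{G_\nu}(E_\nu;k)\simeq\Perf R(\nu)$ which send $\L_\nu$ to $R(\nu)$. Together they form a monoidal equivalence taking convolution to induction.
\end{corollary}

\begin{proof}
The stabilisers are connected. Every orbit is dense in the support of a summand of $\L_\nu$ that restricts to a shifted constant sheaf on it \cite[\S6]{Mc1}. By induction on orbits, the summands of $\L_\nu$ generate $D^b_{G_\nu}(E_\nu;k)$. So this category is $\Perf(\A(\nu)\otimes k)$, compatibly with convolution. Now apply Theorem \ref{thm:good}.
\end{proof}

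For an orbit $\pi$, let $o_\pi$ be its inclusion into $E_\nu$ and let $\Delta(\pi)=\Hom^\bullet(\L_\nu,o_{\pi*}\uk)$ be the standard module of \cite{Mc1}.

\begin{corollary}\label{cor:realise}
There is a monoidal functor $M\mapsto\F_M$ from finitely generated graded modules over the algebras $R(\nu)$ to equivariant complexes on the spaces $E_\nu$, such that
\[
\Hom^\bullet(\L_\nu,\F_M)\cong M,\qquad\Hom(\F_M,\F_N[n])\cong\bigoplus_{i\geq0}\Ext^i_{R(\nu)}(M,N)_{n-i}.
\]
It takes short exact sequences to distinguished triangles, and $\F_{\Delta(\pi)}\cong o_{\pi*}\uk$.
\end{corollary}

\begin{proof}
Since $R(\nu)$ is Noetherian of finite global dimension, a finitely generated graded module with zero differential is a perfect dg module. Define $\F_M$ by Corollary \ref{cor:equiv}. Morphisms are computed by totalising a projective resolution, which gives the two formulas.

Let $P(\pi)$ be the projective cover of $\Delta(\pi)$. It corresponds to the parity sheaf of $\pi$. By \cite[\S4]{Mc1}, the kernel of $P(\pi)\to\Delta(\pi)$ is resolved by shifts of the $P(\sigma)$ with $\sigma$ in the boundary of $\pi$, and $\Hom^\bullet(P(\sigma),\Delta(\pi))=0$ for these $\sigma$. So $\F_{\Delta(\pi)}$ agrees with the parity sheaf away from the boundary, and is right orthogonal to all complexes supported on the boundary. These two properties characterise $o_{\pi*}\uk$.
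\end{proof}

Corollary \ref{cor:realise} is the realisation of all modules by sheaves that McNamara asks for in \cite[\S7]{Mc1}. He wanted it in order to prove that reflection functors are monoidal, a property that has since been approached algebraically \cite{KKOP,Mu}.

\end{document}
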